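\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\def\af{{\mathfrak a}}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\1{{\bf 1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[Multiplicities of set-theoretic pull-backs]{Multiplicities of set-theoretic pull-backs under finite mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

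\begin{document}

\begin{abstract}
We prove that the multiplicity of a hypersurface germ cannot decrease when the germ is
replaced by its reduced preimage under a finite holomorphic mapping of $(\C^n,0)$.
Nothing is assumed about the singularities or about the ramification. This answers the
quantitative form of the pull-back problem of Ebenfelt and Rothschild for hypersurfaces.

We obtain the same inequality for curves, and in any codimension for mappings of corank one.
Using the recent proof of the Eisenbud-Green-Harris conjecture we also obtain it in any
codimension for mappings with a non-degenerate leading term. For a non-invertible
endomorphism of projective space we show that the reduced preimage of an irreducible
variety has strictly larger degree than the variety, unless both are linear.
\end{abstract}

\maketitle

\section{Introduction}

In all that follows $F\colon(\C^n,0)\to(\C^n,0)$ is a germ of a finite holomorphic mapping,
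$V$ is a germ of an analytic set of pure dimension $d$ in the target, and
$$
W=F^{-1}(V)
$$
is its preimage, taken with the reduced structure. Ebenfelt and Rothschild, \cite{ER},
asked whether $V$ must be smooth if $W$ is; this is known as the pull-back problem.
For curves, and when $W$ is not contained in the critical set of $F$, affirmative answers
are found in \cite{ER}, see also Lebl, \cite{Lebl}, and Denkowski, \cite{Den}. Giraldo and
Roeder, \cite{GR}, settled the case of hypersurfaces, and Nowak, \cite{Now}, that of geometric
complete intersections.

The quantitative form of the problem asks whether $W$ is always at least as singular as $V$.
For irreducible hypersurfaces with isolated singularities Jelonek, \cite{Jel}, proved that the
Milnor number does not decrease. For non-isolated hypersurface singularities Jelonek, Jorge
P\'erez and Ara\'ujo dos Santos, \cite{JJA}, compare the Segre numbers of the Jacobian ideals,
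under the hypothesis that the pull-back divisor is reduced.

Our purpose is to treat the most basic invariant, the multiplicity. That is, we ask whether
\begin{equation}\label{main}
\mult_0W\ge\mult_0V.
\end{equation}
Let $W_i$ be the irreducible components of $W$ and let $m_i$ be the local degree of $F$ at a
generic point of $W_i$, so that the pull-back of the cycle $V$ is $\sum m_iW_i$. It goes back to
Lech, \cite{Lech}, that
\begin{equation}\label{lech}
\sum_i m_i\mult_0W_i\ge\mult_0V,
\end{equation}
cf.\ \cite[Section~3]{JJA}. The inequality \eqref{main} says that all the weights $m_i$ can be
replaced by $1$. In contrast to \eqref{lech} this is false in positive characteristic, see
Example~\ref{fail}. Like the Mason-Stothers theorem, \cite{Sto}, it is a lower bound for a number
of \emph{distinct} zeros. Our main result is that it holds for all hypersurfaces.

\begin{thm}\label{hyper}
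Let $F\colon(\C^n,0)\to(\C^n,0)$ be finite and let $V$ be a hypersurface germ. Then
$$
\mult_0F^{-1}(V)\ge\mult_0V.
$$
Equivalently, if $g$ is a reduced holomorphic germ and $h$ is the product of the distinct
irreducible factors of $g\circ F$, then $\ord_0h\ge\ord_0g$.
\end{thm}

The case $\ord_0h=1$ is the theorem of Giraldo and Roeder. Equality can occur with $V$
irreducible of any multiplicity and with a non-reduced pull-back, see Example~\ref{discr}.
The proof of Theorem~\ref{hyper} is elementary and is given in Section~\ref{hypsec}.

We then turn to higher codimension. In Section~\ref{curvesec} we prove

\begin{thm}\label{corank}
The inequality \eqref{main} holds if $\dim V\le1$, and it holds for $V$ of any dimension if
the differential of $F$ at $0$ has rank at least $n-1$.
\end{thm}

Together the two theorems give \eqref{main} for all $F$ and $V$ when $n\le3$.

\smallskip
At the other extreme are mappings whose differential vanishes at the origin. Let us call $F$
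\emph{non-degenerate of order $q$} if $F=F^0+O(|x|^{q+1})$, where $F^0$ is a tuple of homogeneous
polynomials of degree $q$ with no common zero except the origin.

\begin{thm}\label{nondeg}
If $F$ is non-degenerate of some order $q$, then \eqref{main} holds for every germ $V$ of pure
dimension.
\end{thm}

In particular this applies to the homogeneous lift of an endomorphism of $\P^N$. In that case we can
also say when equality holds.

\begin{thm}\label{endo}
Let $f\colon\P^N\to\P^N$ be an endomorphism given by forms of degree $q\ge2$ and let
$X\subset\P^N$ be an irreducible subvariety. Then the reduced preimage satisfies
\begin{equation}\label{degineq}
\deg f^{-1}(X)\ge\deg X,
\end{equation}
with equality if and only if both $X$ and $f^{-1}(X)$ are linear subspaces.
\end{thm}

If $\dim X=r$, then a generic point of $X$ has $q^r\deg f^{-1}(X)/\deg X$ preimages. The points
with at most a given number of preimages form an algebraic set, and so we get

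\begin{cor}\label{count}
Let $f$ be as in Theorem~\ref{endo} and let $1\le r\le N$. The set of points with fewer than $q^r$
distinct preimages has dimension less than $r$. Each $r$-dimensional irreducible component of the set of
points with at most $q^r$ preimages is a linear subspace.
\end{cor}

The power mapping $[x_0^q:\cdots:x_N^q]$ and the coordinate subspaces show that the bound is sharp.

Briend and Duval, \cite{BD}, state that the local degree of $f$ at a generic point of a subvariety of
codimension $c$ is at most $q^c$. This would imply \eqref{degineq}, but as far as we know no complete
proof of it is available. The related proof in \cite{BCS} that totally invariant subvarieties are
linear has a gap, see \cite{Hor}. We do not prove the bound for each local degree;
\eqref{degineq} is the corresponding bound for their mean value over a fibre. When
$f^{-1}(X)=X$ the statement about equality is the linearity conjecture. That case is a recent theorem of
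Luo and Meng, \cite{LM}, who also work with residues and the Cayley-Bacharach property.

\smallskip
The proofs of Theorems~\ref{nondeg} and~\ref{endo}, in Sections~\ref{nondegsec} and~\ref{endosec},
have two ingredients. One is the factorization of a Lelong current as a residue current times a
Jacobian, which is exploited in Section~\ref{soclesec}. The other is the Eisenbud-Green-Harris conjecture in
characteristic zero, proved in the preprint \cite{OAI} and quoted below as Theorem~\ref{egh}.
Theorems~\ref{hyper} and~\ref{corank} do not depend on \cite{OAI}, nor does Theorem~\ref{endo} for
hypersurfaces. We do not know whether \eqref{main} holds for an arbitrary finite $F$ when both the
dimension and the codimension of $V$ are at least $2$.

\section{Preliminaries}\label{prel}

We refer to \cite[Ch.~2]{Ch} for multiplicities and proper intersections. Let $Y$ be a germ at
$0\in\C^n$ of an analytic set of pure dimension $d$, with Lelong current $[Y]$. If
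$\sigma=(\sigma_1,\ldots,\sigma_d)$ is a holomorphic tuple with an isolated zero on $Y$ at the origin, then
the intersection number
$$
\big([Y]\cdot\dv\sigma_1\cdots\dv\sigma_d\big)_0
$$
is the local degree of $\sigma\colon(Y,0)\to(\C^d,0)$. It is at least $\mult_0Y$, with equality if the
$\sigma_j$ are linear forms whose common kernel meets the tangent cone of $Y$ only at the origin.
If $Y$ is a hypersurface, then $\mult_0Y$ is the order of a reduced equation.

We fix a representative of $F$ that is a branched covering of degree $D$ with
$F^{-1}(0)=\{0\}$, and we shrink it whenever needed. The mapping $F$ is open. Therefore $W$ has pure
dimension $d$, and for each $x\in W$ the induced mapping of germs $(W,x)\to(V,F(x))$ is surjective.
Preimages of different components of $V$ have no component in common, so in proving \eqref{main}
one may assume that $V$ is irreducible.

The sheaf $F_*\Ok$ is locally free of rank $D$. The fibre at $p$ of the associated vector bundle is the
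algebra
\begin{equation}\label{fibre}
A_p=\bigoplus_{x\in F^{-1}(p)}A_{p,x},\qquad A_{p,x}=\Ok_x/(F-p).
\end{equation}
Each $A_{p,x}$ is an Artinian complete intersection. Hence its socle, i.e., the annihilator of the
maximal ideal, has dimension one. The socle is spanned by the Jacobian determinant of $F$, as follows
from the local duality theorem, see \cite[Ch.~5]{GH}. By the socle of $A_p$ we mean the sum of the
socles of the $A_{p,x}$. Its dimension is the number of distinct points in $F^{-1}(p)$.

Assume that $V$ is irreducible. There is a nowhere dense analytic subset $B\subset V$ such that
$V\setminus B$ is a connected manifold, $W\setminus F^{-1}(B)$ is a manifold, and
\begin{equation}\label{cover}
F\colon W\setminus F^{-1}(B)\to V\setminus B
\end{equation}
is a covering that is locally biholomorphic. We denote its degree by $\delta$, so that $F_*[W]=\delta[V]$.

\begin{lma}\label{degree}
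If $V$ is irreducible and $F$ is non-degenerate of order $q$, then
$$
q^d\mult_0W=\delta\mult_0V.
$$
\end{lma}

\begin{proof}
Normalize $dd^c$ so that $dd^c\log|z|^2$ is the unit point mass in $\C$. For a tuple $\sigma$, of any
length, with an isolated zero at the origin, let $e(\sigma,Y)$ be the mass of the Monge-Amp\`ere product
$\1_{\{0\}}(dd^c\log|\sigma|^2)^d\w[Y]$. We use three properties of this number, see
\cite[Theorem~5.2 and Section~6]{AESWY}; for isolated zeros they are also found in \cite[Ch.~III]{Dem}.
It is $\mult_0Y$ when $\sigma$ is the tuple of coordinates, it is unchanged if $|\sigma|$ is replaced by a
comparable quantity, and it satisfies the projection formula. By the projection formula,
$e(F,W)=\delta\mult_0V$. On the other hand $|F(x)|$ is comparable to $|x|^q=|x^{\otimes q}|$, and so
$e(F,W)=q^d\mult_0W$.
\end{proof}

\section{Hypersurfaces}\label{hypsec}

Let $V=\{g=0\}$, where $g$ is reduced of order $k\ge1$. A generic line that passes close to the origin
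meets $V$ in $k$ points near the origin. We will let such a line slide along an arc, and we need the
tangent planes of $V$ at these $k$ points to stay transversal to the line in the limit. The following
lemma is in the spirit of Mostowski's regular projections, \cite{Mos}.

\begin{lma}\label{direction}
Let $\gamma\colon(\C,0)\to(\C^n,0)$ be a holomorphic arc that is not contained in $V$. Then there are
$e\in\C^n$, an integer $\nu\ge1$, and $t_1,\ldots,t_k\in\C\{s\}$ of finite positive orders such that
\begin{equation}\label{split}
g\big(\gamma(s^\nu)+te\big)=\text{\rm unit}\cdot\prod_{j=1}^k\big(t-t_j(s)\big)
\end{equation}
in $\C\{s,t\}$, and such that, with $p_j(s)=\gamma(s^\nu)+t_j(s)e$, the following holds.

\smallskip
\noindent (i) For small $s\neq0$ the numbers $t_j(s)$ are distinct, and hence $dg_{p_j(s)}(e)\neq0$.

\smallskip
\noindent (ii) The linear forms $\ell_j(s)=dg_{p_j(s)}/dg_{p_j(s)}(e)$ extend holomorphically across $s=0$.
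\end{lma}

\begin{proof}
Take $e_0$ such that $g(te_0)$ has order $k$, and let $\Phi(s,t,e)=\gamma(s)+te$. By the Weierstrass
preparation theorem, near $(0,0,e_0)$ the function $g\circ\Phi$ is a unit times a monic polynomial
$P(t;s,e)$ of degree $k$ in $t$. Since $g(te)$ has order at least $k$ for each $e$, we have $P(t;0,e)=t^k$.
For small $s\ne0$ the point $\gamma(s)$ is not on $V$, and therefore
\begin{equation}\label{nonzero}
P(0;s,e)\neq0,\quad s\neq0.
\end{equation}

We claim that the discriminant $\Delta(s,e)$ of $P$ does not vanish identically. Otherwise $P$ has a
repeated monic factor of positive degree. This factor has zeros with $s\neq0$ arbitrarily close to
$(0,0,e_0)$, and by \eqref{nonzero} we have $t\neq0$ at these zeros. But $\Phi$ is a submersion where
$t\neq0$, and $g$ is reduced at all points near the origin, so $g\circ\Phi$ is reduced there. This
contradiction proves the claim.

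Write $\Delta=s^b\Delta_1$, where $\Delta_1(0,\cdot)$ does not vanish identically. After moving $e_0$
slightly we can assume that $\Delta_1(0,e_0)\neq0$. The roots of $P$ then form an unramified covering of
degree $k$ of the product of a punctured disc and a ball around $e_0$. If we replace $s$ by $s^\nu$, where
$\nu=k!$, they become single-valued holomorphic functions $t_j(s,e)$. Being bounded, they extend across
$s=0$, where they vanish. By \eqref{nonzero} they have no other zeros, so that
\begin{equation}\label{unit}
t_j(s,e)=s^{a_j}u_j(s,e),
\end{equation}
where $a_j\ge1$ and $u_j$ is non-vanishing. With $e=e_0$ we get \eqref{split} and (i).

Now differentiate the identity $g(\gamma(s^\nu)+t_j(s,e)e)=0$ with respect to $e$ in a direction $v\in\C^n$.
This gives $dg_{p_j}\big(t_jv+(\partial_vt_j)e\big)=0$. In view of \eqref{unit},
$$
\ell_j(s)(v)=-\frac{\partial_vt_j}{t_j}=-\frac{\partial_vu_j}{u_j},
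$$
and the right hand side is holomorphic at $s=0$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Since $F$ is open, $g\circ F$ does not vanish identically. It is a unit times $\prod h_i^{m_i}$, where the
$h_i$ are distinct irreducible germs, and $h=\prod h_i$. Let $k'=\ord_0h$, choose $v\in\C^n$ such that
$h(sv)$ has order $k'$ in $s$, and let $\partial$ denote differentiation with respect to $x$ in the direction $v$.
The logarithmic derivative of $g\circ F$ has simple poles, that is,
\begin{equation}\label{logder}
h\,\partial(g\circ F)\in(g\circ F).
\end{equation}

The arc $\gamma(s)=F(sv)$ is not contained in $V$. Let $e$, $\nu$, $t_j$, $p_j$ and $\ell_j$ be given by
Lemma~\ref{direction}, and let $a_j$ be the order of $t_j$. Near the origin in $\C^{n+2}$, with coordinates
$(x,s,t)$, let $\I$ be the ideal sheaf generated by the $n$ components of
\begin{equation}\label{gens}
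F(x)-\gamma(s^\nu)-te
\end{equation}
together with $\prod_j(t-t_j(s))$. By Lemma~\ref{direction}~(ii),
$$
H(x,s)=h(x)\prod_{j=1}^k\ell_j(s)\big(\partial F(x)\big)
$$
is holomorphic. We claim that
\begin{equation}\label{member}
H\in\I_0.
\end{equation}

First consider a point in the zero set of $\I$ at which $s\neq0$. There $t=t_j(s)$ for exactly one $j$, and
the stalk of $\I$ is generated by $t-t_j(s)$ and the components of $F(x)-p_j(s)$. Modulo this ideal we have
$g\circ F\equiv g(p_j(s))=0$ and
$$
\partial(g\circ F)=dg_{F(x)}(\partial F)\equiv dg_{p_j(s)}(\partial F)=dg_{p_j(s)}(e)\,\ell_j(s)(\partial F).
$$
Since $dg_{p_j(s)}(e)$ is a unit at our point, \eqref{logder} implies that $h\,\ell_j(s)(\partial F)$ is in the
stalk of $\I$, and hence so is $H$.

If instead $s=0$ at a point in the zero set of $\I$, then $t^k=0$, thus $F(x)=0$, and so the point is the
origin. This has two consequences. The first one is that the coherent ideal sheaf $\I:H$ has no zeros outside
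the origin, so that $s^MH\in\I_0$ for some $M$ by the Nullstellensatz. The second one is that the $n+1$
generators of $\I$, followed by $s$, form a system of parameters in $\C\{x,s,t\}$ and hence a regular
sequence. Thus $s$ is not a zero divisor modulo $\I_0$, and \eqref{member} follows.

We now substitute $x=s^\nu v$ and $t=0$ in \eqref{member}. Then \eqref{gens} vanishes identically, and
therefore
\begin{equation}\label{divides}
t_1(s)\cdots t_k(s)\quad\text{divides}\quad h(s^\nu v)\prod_{j=1}^k\ell_j(s)\big(\partial F(s^\nu v)\big)
\end{equation}
in $\C\{s\}$. The curve $p_j(s)=F(s^\nu v)+t_j(s)e$ lies in $V$, so $\ell_j(s)$ annihilates its derivative. As
$\ell_j(s)(e)=1$, this means that
$$
\nu s^{\nu-1}\,\ell_j(s)\big(\partial F(s^\nu v)\big)=-t_j'(s).
$$
Since $a_j\ge1$, the order of $t_j'$ is exactly $a_j-1$, and so $\ell_j(s)(\partial F(s^\nu v))$ has order exactly
$a_j-\nu$. Comparing orders in \eqref{divides} we find that
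$$
\sum_{j=1}^ka_j\le\nu k'+\sum_{j=1}^k(a_j-\nu),
$$
that is, $k\le k'$.
\end{proof}

\begin{remark}
Theorem~\ref{hyper} extends to any $F\colon(\C^{n'},0)\to(\C^n,0)$ such that $F^{-1}(0)$ has dimension $n'-n$.
Indeed, let $h$ be a reduced equation for $F^{-1}(V)$. If $E\subset\C^{n'}$ is a generic $n$-plane through
the origin, then $F|_E$ is finite and $h|_E$ has the same order as $h$. A reduced equation for
$(F|_E)^{-1}(V)$ divides $h|_E$, and so $\ord_0h\ge\mult_0V$.
\end{remark}

\begin{ex}\label{discr}
Let $n\ge3$ and identify the target with the space of monic polynomials of degree $n$ in $\tau$, with origin
$\tau^n$. Identify the source with the space of pairs $(x,Q)$, where $x\in\C$ and $Q$ is monic of degree $n-1$,
and let $F(x,Q)=(\tau-x)Q$. The discriminant hypersurface $V$ is irreducible of multiplicity $n-1$, and
$$
\disc\big((\tau-x)Q\big)=Q(x)^2\disc(Q).
$$
Thus $W$ is the union of a smooth hypersurface, along which $F$ ramifies, and a hypersurface of multiplicity
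$n-2$. Hence there is equality in Theorem~\ref{hyper}. Observe that each single component of $W$ has smaller
multiplicity than $V$.
\end{ex}

\begin{ex}\label{fail}
Let $g=y_2^2-y_1^3$. The mapping $F=(x_1^2,x_1^3x_2)$ has generic rank $2$ but is not finite, and
$g\circ F=x_1^6(x_2^2-1)$ defines a smooth germ. The mapping $F=(x_1^2,x_1^3+x_2)$ is finite, and over a field of
characteristic $2$ we have $g\circ F=x_2^2$. Thus both finiteness and characteristic zero are needed in
Theorem~\ref{hyper}.
\end{ex}

\section{Curves and mappings of corank one}\label{curvesec}

For curves we again use a logarithmic derivative, this time of a characteristic polynomial.

\begin{lma}\label{curve}
Let $C$ be an irreducible curve germ in the target. Let $z$ be a holomorphic germ in the source that has an
isolated zero on $F^{-1}(C)$ at the origin. Then
$$
\big([F^{-1}(C)]\cdot\dv z\big)_0\ge\mult_0C,
$$
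where $F^{-1}(C)$ is taken with the reduced structure.
\end{lma}

\begin{proof}
Let $\gamma$ be the normalization of $C$ composed with $s\mapsto s^\nu$. For a suitable $\nu$ the distinct points
of $F^{-1}(\gamma(s))$, for small $s\neq0$, are given by holomorphic arcs $\xi_1(s),\ldots,\xi_\delta(s)$, and the
local degree $m_i$ of $F$ at $\xi_i(s)$ is independent of $s\neq0$. Let $z_i=z\circ\xi_i$. A generic point of
$F^{-1}(C)$ is equal to $\xi_i(s)$ for exactly $\nu$ pairs $(i,s)$, and so
\begin{equation}\label{orders}
\ord(z_1\cdots z_\delta)=\nu\big([F^{-1}(C)]\cdot\dv z\big)_0,\qquad M:=\ord\gamma=\nu\mult_0C.
\end{equation}

The characteristic polynomial of multiplication by $z$ on $A_p$ has coefficients that are holomorphic in $p$,
and it is $\tau^D$ when $p=0$. At $p=\gamma(s)$ it is $\chi(\tau)=\prod_i(\tau-z_i)^{m_i}$. Hence
$\chi\equiv\tau^D$, and consequently $\tau\chi'-D\chi\equiv0$, modulo $s^M$. Since $\sum m_i=D$,
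$$
\tau\chi'-D\chi=R(\tau)\prod_i(\tau-z_i)^{m_i-1},\quad\text{where}\quad
R(\tau)=\sum_im_iz_i\prod_{j\neq i}(\tau-z_j).
$$
A monic polynomial is not a zero divisor in $(\C\{s\}/s^M)[\tau]$, so $R\equiv0$ modulo $s^M$. In particular,
$s^M$ divides $R(0)=\pm Dz_1\cdots z_\delta$. In view of \eqref{orders} the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corank}]
The case $d=0$ is trivial. When $d=1$ we apply Lemma~\ref{curve} to each component of $V$, with a generic linear
form $z$.

Assume that $d\ge2$ and that the differential of $F$ at $0$ has rank at least $n-1$. We can choose coordinates so
that $F=(F_1(x),x_2,\ldots,x_n)$. Let $z_1,\ldots,z_d$ be linear forms whose common kernel meets the tangent cone of
$W$ only at the origin. After taking linear combinations we can assume that $z_2,\ldots,z_d$ do not involve $x_1$.
Then $z_j=\lambda_j\circ F$ for $j\ge2$, where $\lambda=(\lambda_2,\ldots,\lambda_d)$ are linear forms on the target.
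The set $W\cap\{z_2=\cdots=z_d=0\}$ is a curve, and it is the preimage of $V\cap\{\lambda=0\}$. We thus have proper
intersections
$$
[V]\cdot\dv\lambda_2\cdots\dv\lambda_d=\sum_\alpha c_\alpha[C_\alpha],\qquad
[W]\cdot\dv z_2\cdots\dv z_d=\sum_{\alpha,\beta}c_{\alpha\beta}[C_{\alpha\beta}],
$$
where $C_{\alpha\beta}$ are the irreducible components of $F^{-1}(C_\alpha)$.

We claim that $c_{\alpha\beta}\ge c_\alpha$. Let $x$ be a generic point of $C_{\alpha\beta}$, let $p=F(x)$, and let
$\mu$ be a generic linear form on the target. Then $\mu$ and $\mu\circ F$ are local coordinates on $C_\alpha$ at $p$
and on $C_{\alpha\beta}$ at $x$, respectively. Hence $c_\alpha$ is the local degree of $(\lambda,\mu)$ on $(V,p)$, and
$c_{\alpha\beta}$ is the local degree of $(\lambda,\mu)\circ F$ on $(W,x)$. The claim follows since
$(W,x)\to(V,p)$ is finite and surjective.

From the claim and Lemma~\ref{curve} we get
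$$
\mult_0W=\sum_{\alpha,\beta}c_{\alpha\beta}\big([C_{\alpha\beta}]\cdot\dv z_1\big)_0
\ge\sum_\alpha c_\alpha\big([F^{-1}(C_\alpha)]\cdot\dv z_1\big)_0\ge\sum_\alpha c_\alpha\mult_0C_\alpha.
$$
For generic $\mu$ the last sum is $([V]\cdot\dv\lambda_2\cdots\dv\lambda_d\cdot\dv\mu)_0$, which is at least
$\mult_0V$.
\end{proof}

\section{Tangent planes and socles}\label{soclesec}

In higher codimension the following consequence of residue theory takes the place of \eqref{logder}.

\begin{lma}\label{residue}
Let $\varphi_1,\ldots,\varphi_c$ be holomorphic germs whose common zero set $Y$ has codimension $c$, and let
$d\varphi=d\varphi_1\w\cdots\w d\varphi_c$. If $u$ is holomorphic and vanishes on $Y$, then all coefficients of
$u\,d\varphi$ and of $du\w d\varphi$ belong to the ideal $(\varphi_1,\ldots,\varphi_c)$.
\end{lma}

\begin{proof}
Let $R=\dbar(1/\varphi_c)\w\cdots\w\dbar(1/\varphi_1)$ be the Coleff-Herrera product. By \cite{CH},
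$R\w d\varphi$ is $(2\pi i)^c$ times the Lelong current of the cycle $\dv\varphi_1\cdots\dv\varphi_c$. This current is
a sum of currents of integration over the components of $Y$, so it is annihilated by $u$ and by $du$. Since $R$ has
bidegree $(0,c)$ it follows that each coefficient of $u\,d\varphi$ and of $du\w d\varphi$ annihilates $R$. By the
duality theorem of Dickenstein-Sessa and Passare, \cite{DS,Pas}, the holomorphic germs that annihilate $R$ are
precisely those in $(\varphi_1,\ldots,\varphi_c)$.
\end{proof}

For the rest of this section $V$ is irreducible of codimension $c=n-d\ge1$. Given a tuple
$\ell=(\ell_1,\ldots,\ell_c)$ of linearly independent linear forms on the target we write
\begin{equation}\label{minors}
\omega_\ell=d(\ell_1\circ F)\w\cdots\w d(\ell_c\circ F)=\sum_{|I|=c}M_I\,dx_I,
\end{equation}
and we let $\af_p(\ell)$ be the ideal in $A_p$, cf.~\eqref{fibre}, that is generated by the minors $M_I$.

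\begin{prop}\label{socle}
Let $p\in V\setminus B$, cf.~\eqref{cover}, and assume that the common kernel of $\ell$ is $T_pV$.

\smallskip
\noindent (i) The ideal $\af_p(\ell)$ is contained in the socle of $A_p$. In particular,
$\dim\af_p(\ell)\le\delta$.

\smallskip
\noindent (ii) If $x\in F^{-1}(p)$ and $\eta$ is a constant $1$-form that vanishes on $T_xW$, then all coefficients
of $\eta\w\omega_\ell$ are zero in $A_{p,x}$.
\end{prop}

\begin{proof}
Choose generators $\psi_1,\ldots,\psi_c$ of the ideal of $V$ at $p$ whose differentials at $p$ are
$\ell_1,\ldots,\ell_c$. Let $x\in F^{-1}(p)$ and $\varphi_j=\psi_j\circ F$. Near $x$ the common zero set of the
$\varphi_j$ is $W$. Modulo the ideal $(F-p)$ we have $\varphi_j\equiv0$ and $d\varphi\equiv\omega_\ell$. By
Lemma~\ref{residue}, therefore, the coefficients of $u\,\omega_\ell$ and of $du\w\omega_\ell$ are zero in $A_{p,x}$ for
each $u$ in the ideal $I_{W,x}$ of $W$ at $x$.

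Since $F|_W$ is an immersion at $x$, the ideal $I_{W,x}+(F-p)$ is the maximal ideal in $\Ok_x$. Thus each $M_I$ is
annihilated by the maximal ideal in $A_{p,x}$, which proves (i). It follows that, in $A_{p,x}$, the product
$du\w\omega_\ell$ is unchanged if $du$ is replaced by its value at $x$. Since every $\eta$ as in (ii) is such a value,
(ii) follows.
\end{proof}

\section{Non-degenerate mappings}\label{nondegsec}

By Proposition~\ref{socle} we can estimate $\delta$ from below if we know that the ideal of minors is large. To this
end we use the following result. It is a case of a conjecture by Eisenbud, Green and Harris, \cite{EGH}, and is
proved in \cite{OAI}.

\begin{thm}[\cite{OAI}]\label{egh}
Let $q\ge2$. If a homogeneous ideal in $\C[x_1,\ldots,x_n]$ contains a regular sequence of $n$ forms of degree $q$, then
it has the same Hilbert function as some monomial ideal that contains $x_1^q,\ldots,x_n^q$.
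\end{thm}

Let $F$ be non-degenerate of order $q\ge2$ with leading term $F^0$, and let
$$
A^0=\C[x]/(F^0).
$$
This is a graded Artinian complete intersection of dimension $q^n=D$, with socle in degree $n(q-1)$. The next lemma is the
consequence of Theorem~\ref{egh} that underlies the generalized Cayley-Bacharach conjecture in \cite{EGH}.

\begin{lma}\label{cb}
If $M\in A^0$ is non-zero and homogeneous of degree $c(q-1)$, and $d=n-c$, then $\dim MA^0\ge q^d$.
\end{lma}

\begin{proof}
The space $MA^0$ is isomorphic to $\C[x]/J$, where $J=(F^0):M$. Since $MA^0$ contains the socle of $A^0$, the algebra
$\C[x]/J$ is non-zero in degree $d(q-1)$. Let $J'$ be the monomial ideal given by Theorem~\ref{egh}. Then there is a
monomial $x^\alpha\notin J'$ with $|\alpha|=d(q-1)$, and necessarily $\alpha_i\le q-1$ for each $i$. No divisor of
$x^\alpha$ is in $J'$. By convexity $q^{a/(q-1)}\le1+a$ for $0\le a\le q-1$, and hence
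$$
\dim MA^0=\dim\C[x]/J'\ge\prod_i(1+\alpha_i)\ge q^{|\alpha|/(q-1)}=q^d.\qedhere
$$
\end{proof}

\begin{remark}\label{cone}
When $c=1$ the lemma does not require Theorem~\ref{egh}. In that case $M$ and $n-1$ generic linear combinations of the
components of $F^0$ form a regular sequence, so that $\dim A^0/MA^0\le(q-1)q^{n-1}$.
\end{remark}

Let $M_I^0$ be the minors in \eqref{minors} formed with $F^0$ instead of $F$. They are homogeneous of degree $c(q-1)$, and
$M_I-M_I^0$ has order greater than $c(q-1)$.

\begin{lma}\label{nonvan}
For any linearly independent $\ell_1,\ldots,\ell_c$, some $M_I^0$ is non-zero in $A^0$.
\end{lma}

\begin{proof}
Complete $\ell$ to a basis of linear forms. By Laplace expansion the Jacobian determinant of $F^0$ lies in the ideal
generated by the $M_I^0$. It spans the socle of $A^0$, and thus it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nondeg}]
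If $q=1$, then $F$ is biholomorphic, and if $d=n$, then both multiplicities are $1$. We can therefore assume that $q\ge2$ and
that $V$ is irreducible of codimension $c\ge1$. By Lemma~\ref{degree} we must prove that
\begin{equation}\label{delta}
\delta\ge q^d.
\end{equation}

Take points $p_i\in V\setminus B$ that tend to $0$, and for each $i$ an orthonormal tuple $\ell^i$ with common kernel
$T_{p_i}V$. Passing to a subsequence we can assume that $\ell^i$ tends to an orthonormal tuple $\ell$. The number
$\dim\af_p(\ell)$ is the rank of the linear mapping
$$
\bigoplus_IA_p\to A_p,\qquad(b_I)\mapsto\sum_Ib_IM_I,
$$
which depends continuously on $(p,\ell)$ since $F_*\Ok$ is locally free. The rank is lower semicontinuous, and so
$\dim\af_0(\ell)\le\delta$ by Proposition~\ref{socle}~(i).

Filter $A_0$ by the powers of its maximal ideal. The associated graded algebra is a quotient of $A^0$ of dimension $q^n$, so
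it is $A^0$. The graded ideal associated with $\af_0(\ell)$ has the same dimension as $\af_0(\ell)$, and it contains each
$M_I^0$. By Lemmas~\ref{nonvan} and~\ref{cb} its dimension is at least $q^d$. Thus \eqref{delta} holds.
\end{proof}

\section{Endomorphisms of projective space}\label{endosec}

When $F$ is homogeneous we can compare $A_p$ with $A^0$ directly, without letting $p$ tend to the origin. This makes it
possible to analyse the case of equality.

\begin{proof}[Proof of Theorem~\ref{endo}]
We can assume that $X\neq\P^N$. Let $n=N+1$, let $F=F^0$ be a homogeneous lift of $f$, and let $V\subset\C^n$ be the cone over
$X$, so that $d=\dim X+1$. Then $W$ is the cone over $f^{-1}(X)$. The multiplicity of a cone at its vertex is the degree, so
\eqref{degineq} follows from Theorem~\ref{nondeg}. If $X$ and $f^{-1}(X)$ are linear, then both degrees are $1$.

Conversely, assume that equality holds in \eqref{degineq}. By Lemma~\ref{degree} this means that $\delta=q^d$. Here we take
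\eqref{cover} globally, with $B$ a proper algebraic subcone of $V$. Fix $p\in V\setminus B$ and a tuple $\ell$ with common kernel
$T_pV$.

We first show that $W$ has the same tangent space at all points of $F^{-1}(p)$. Filter $A_p=\C[x]/(F-p)$ by degree. The
associated graded algebra is a quotient of $A^0$ of dimension $q^n$, and hence it is $A^0$. Let $\af\subset A^0$ be the graded
ideal associated with $\af_p(\ell)$. It contains all the minors $M_I$. By Lemma~\ref{nonvan} one of them, say $M$, is non-zero in
$A^0$. By Lemma~\ref{cb} and Proposition~\ref{socle}~(i),
\begin{equation}\label{chain}
q^d\le\dim MA^0\le\dim\af=\dim\af_p(\ell)\le\delta=q^d.
\end{equation}
Therefore $\af=MA^0$. This ideal is zero in degrees less than $c(q-1)$ and has dimension one in degree $c(q-1)$. Consequently,
the elements of $\af_p(\ell)$ that are represented by polynomials of degree at most $c(q-1)$ form a one-dimensional space. All the
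$M_I$ are thus constant multiples of $M$ in $A_p$, that is,
\begin{equation}\label{const}
\omega_\ell\equiv M\kappa\quad\text{modulo }(F-p),
\end{equation}
where $\kappa$ is a non-zero $c$-form with constant coefficients.

It also follows from \eqref{chain} that $\af_p(\ell)=MA_p$ is the whole socle of $A_p$. Hence $M$ is non-zero in $A_{p,x}$ for each
$x\in F^{-1}(p)$. From \eqref{const} and Proposition~\ref{socle}~(ii) we conclude that $\eta\w\kappa=0$ for every $\eta$ in the
conormal space of $W$ at $x$. This space has dimension $c$, so $\kappa$ is the exterior product of a basis for it. Thus $\kappa$
determines $T_xW$, and
$$
\Lambda(p):=T_xW\subset\C^n
$$
is independent of $x\in F^{-1}(p)$.

Next we show that $F^{-1}(p)$ spans $\Lambda(p)$. Since $W$ is a cone, $x\in T_xW$, and so $F^{-1}(p)\subset\Lambda(p)$. Suppose that
$F^{-1}(p)$ lies in a linear subspace $\Lambda'$ of dimension $d-1$. If $\lambda$ is a generic tuple of $d-1$ linear forms, then
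$\lambda\circ F$ has no zero on $\Lambda'$ except the origin. By B\'ezout's theorem the system $\lambda\circ F=\lambda(p)$ then has at
most $q^{d-1}$ solutions in $\Lambda'$. This is impossible, since $F^{-1}(p)$ consists of $q^d$ points and $q\ge2$.

Finally we let $p$ vary. Locally on $V\setminus B$ let $\xi_1(p),\ldots,\xi_\delta(p)$ be the sheets of the covering \eqref{cover}.
Then $\Lambda(p)=T_{\xi_1(p)}W$ depends holomorphically on $p$. Let $u(p)$ be any holomorphic family of linear forms such that $u(p)$
vanishes on $\Lambda(p)$. If we differentiate the identity $u(p)(\xi_i(p))=0$ along a tangent vector $v$ of $V$, we get
$$
(\partial_vu)(\xi_i)=-u(\partial_v\xi_i)=0,
$$
since $\partial_v\xi_i\in T_{\xi_i}W=\Lambda(p)$. As the $\xi_i(p)$ span $\Lambda(p)$, also $\partial_vu$ vanishes on $\Lambda(p)$. This
means that the mapping $p\mapsto\Lambda(p)$ into the Grassmannian has vanishing differential. Since $V\setminus B$ is connected,
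$\Lambda(p)$ is a fixed $d$-plane $\Lambda$. It contains the dense subset $W\setminus F^{-1}(B)$ of $W$, and therefore $W=\Lambda$. Thus
$f^{-1}(X)$ is linear, and since $\deg X=\deg f^{-1}(X)=1$, so is $X$.
\end{proof}

\end{document}
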